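\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\renewcommand{\phi}{\varphi}

\title[The product property of the pluricomplex Green function]
{An elementary proof of the product property of the pluricomplex Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Edigarian's theorem that
$g_{D_1\times D_2}=\max\{g_{D_1},g_{D_2}\}$ for arbitrary domains
$D_1\subset\C^n$, $D_2\subset\C^m$. The required analytic disc is obtained by
nearly maximizing an $L^2$ norm. Neither uniformization, nor the theory of
inner functions, nor pluripotential theory is used.
\end{abstract}

\maketitle

Write $E$ for the open unit disc, $\T$ for its boundary, and $\sigma$ for the
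normalized arc length on $\T$. Let $\cO(E,D)$ consist of the holomorphic maps
$E\to D$, and $\cO(\bar E,D)$ of the maps $\bar E\to D$ that are holomorphic in
a neighborhood of $\bar E$. Following Poletsky \cite{Pol}, the
\emph{pluricomplex Green function} of a domain $D\subset\C^n$ is
\[
g_D(a,z):=\inf\Big\{\prod_{\lambda\in\phi^{-1}(a)}
|\lambda|^{\ord_\lambda(\phi-a)}:\
\phi\in\cO(E,D),\ \phi(0)=z,\ a\in\phi(E)\Big\},
\]
where $a,z\in D$ and $\ord_\lambda$ is the order of vanishing at $\lambda$.
We need two basic facts (see \cite{JP1}, Chapters III and IV).

\smallskip
\noindent(a) Any two points of $D$ lie on an analytic disc in $D$, so
$0\le g_D<1$.

\noindent(b) If $H:D\to D'$ is holomorphic, then
$g_{D'}(H(a),H(z))\le g_D(a,z)$. This is seen by composing discs with $H$.

\smallskip
Our aim is a simple proof of the following result of Edigarian \cite{Edi}.

\begin{theorem}
For all domains $D_1\subset\C^n$, $D_2\subset\C^m$ and all points
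$a=(a_1,a_2)$, $z=(z_1,z_2)$ of $D_1\times D_2$,
\[
g_{D_1\times D_2}(a,z)=\max\{g_{D_1}(a_1,z_1),\,g_{D_2}(a_2,z_2)\}.
\]
\end{theorem}

\begin{remark}
Jarnicki and Pflug \cite{JP2} settled the case in which one factor is
pseudoconvex. The proof in \cite{Edi}, which was adapted to more general poles
in \cite{LS} and \cite{RS}, first deforms two discs and their Blaschke products
$B_1,B_2$ into a suitable general position. It then solves
$B_1\circ\psi_1=B_2\circ\psi_2$ by lifting the universal covering of $E$ minus
the critical values. Finally it shows, by means of radial limits and the
factorization of inner functions, that this covering is a Blaschke product.

From \cite{Edi} we keep an equation of this form and the use of Jensen's
formula. The rest is replaced by one extremal argument, based on Picard's
iteration and Parseval's identity. Multiple zeros and critical values need not
be removed, and every disc we construct is holomorphic across $\T$. The central
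claim \eqref{claim} below belongs to the circle of ideas of Poletsky's theorem
on envelopes of disc functionals (\cite{Pol}; see \cite{DF} for singular
spaces), but no part of that theory is used.
\end{remark}

\begin{proof}
Property (b) for the two projections gives ``$\ge$''. If $a_1=z_1$ or
$a_2=z_2$, then (b) for the inclusion of a slice gives ``$\le$''. So let
$a_j\ne z_j$ for $j=1,2$. By (a), it suffices to fix $N<1$ with
$g_{D_j}(a_j,z_j)<N$ for $j=1,2$, and to show that
$g_{D_1\times D_2}(a,z)<N$.

Fix $j$ and take a disc in $D_j$ whose product in the definition of
$g_{D_j}(a_j,z_j)$ is less than $N$. Some finite subproduct is already less than
$N$. After a slight dilation of the variable, we thus have
$\phi_j\in\cO(\bar E,D_j)$ with $\phi_j(0)=z_j$, and zeros
$\zeta_1,\dots,\zeta_k\in E\setminus\{0\}$ of $\phi_j-a_j$, each listed at most
as often as its order, with $|\zeta_1\cdots\zeta_k|<N$. Put
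\[
f_j(\lambda):=Ne^{\kappa\lambda}\prod_{i=1}^k
\frac{1-\lambda/\zeta_i}{1-\bar\zeta_i\lambda},
\qquad h_j:=\frac{\phi_j-a_j}{f_j}.
\]
Both are holomorphic near $\bar E$, and
$|f_j(\lambda)|=N|e^{\kappa\lambda}|/|\zeta_1\cdots\zeta_k|$ on $\T$. Only one
value of $\kappa\in\C$ gives $f_j'(0)=0$. Taking any other sufficiently small
$\kappa$, we get
\begin{equation}\label{f}
f_j(0)=N,\qquad f_j'(0)\ne0,\qquad |f_j|>1\ \text{ on }\T .
\end{equation}
By compactness, there is $\varepsilon>0$ such that
\begin{equation}\label{room}
\phi_j(\lambda)+s\,h_j(\lambda)\in D_j
\qquad(\lambda\in\bar E,\ |s|\le\varepsilon,\ j=1,2).
\end{equation}
Consider
\begin{gather*}
X:=\{x\in\bar E^2: f_1(x_1)=f_2(x_2)\},\qquad
u(x):=\log\max\{|f_1(x_1)|,\varepsilon\},\\
\cF:=\{\psi=(\psi_1,\psi_2)\in\cO(\bar E,E^2):\ \psi(0)=0,\
\psi(\bar E)\subset X\}.
\end{gather*}
The family $\cF$ contains the constant disc $0$. We claim that
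\begin{equation}\label{claim}
\int_\T u\circ\psi\,d\sigma>0\quad\text{for some }\psi\in\cF .
\end{equation}

Let us first deduce the theorem from \eqref{claim}. For $w\in\T$ put
$F_w(\lambda):=f_1(\psi_1(\lambda))+\varepsilon w\lambda$. For each
$\lambda\in\T$, the mean of $\log|F_w(\lambda)|$ over $w\in\T$ equals
$u(\psi(\lambda))$. By Fubini's theorem we can therefore fix $w$ with
$\int_\T\log|F_w|\,d\sigma>0$. Since $F_w(0)=N$, Jensen's formula shows that
the zeros $\lambda_i$ of $F_w$ in $E$, counted with multiplicity, satisfy
\[
\prod_i|\lambda_i|=N\exp\Big(-\int_\T\log|F_w|\,d\sigma\Big)<N<1 .
\]
In particular, there is at least one zero. Define $\gamma=(\gamma_1,\gamma_2)$
by
\[
\gamma_j(\lambda):=a_j+F_w(\lambda)\,h_j(\psi_j(\lambda))
=\phi_j(\psi_j(\lambda))+\varepsilon w\lambda\,h_j(\psi_j(\lambda)),
\]
where the equality holds because $f_1\circ\psi_1=f_2\circ\psi_2$. The second
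expression and \eqref{room} give $\gamma\in\cO(\bar E,D_1\times D_2)$ and
$\gamma(0)=z$. The first shows that $F_w$ divides $\gamma-a$. Hence
$g_{D_1\times D_2}(a,z)\le\prod_i|\lambda_i|<N$.

It remains to prove \eqref{claim}. Put
\[
\rho(x):=1-\max\{|x_1|,|x_2|\},\qquad p(x):=\rho(x)^2|f_1'(x_1)|^2,\qquad
M:=\sup_{\psi\in\cF}\int_\T|\psi_2|^2d\sigma\le1 .
\]
We shall see that $p$ is small on the boundary of any disc that nearly attains
$M$. The functions $f_1,f_2$ are holomorphic near $\bar E$. So, for a small
$c>0$, Picard's iteration gives a holomorphic map
$\Phi=(\Phi_1,\Phi_2):E\times E^2\to\C^2$ with
\[
\Phi(0,x)=x,\qquad
\frac{\partial\Phi}{\partial t}=c\,\big(f_2'(\Phi_2),f_1'(\Phi_1)\big),\qquad
|\Phi_j(t,x)-x_j|\le|t| .
\]
By the chain rule, $f_1(\Phi_1)-f_2(\Phi_2)$ does not depend on $t$.

Let $\psi\in\cF$. Real parts of polynomials are dense in the real continuous
functions on $\T$, so there is a polynomial $q$ with
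\[
\tfrac12\,\rho\circ\psi<|e^q|<\rho\circ\psi\quad\text{on }\T .
\]
In particular, $|e^q|<1$ on $\bar E$. For $w\in\T$ put
\[
\psi^w(\lambda):=\Phi\big(w\lambda e^{q(\lambda)},\psi(\lambda)\big),
\qquad\lambda\in\bar E .
\]
Then $\psi^w(0)=0$ and $f_1\circ\psi_1^w=f_2\circ\psi_2^w$. Moreover,
$|\psi^w_j|\le|\psi_j|+|e^q|<1$ on $\T$, so $\psi^w\in\cF$ by the maximum
principle. For fixed $\lambda\in\T$, the expansion in powers of $w$ begins
\[
\psi^w_2(\lambda)=\psi_2(\lambda)
+c\lambda e^{q(\lambda)}f_1'(\psi_1(\lambda))\,w+\cdots .
\]
Parseval's identity in $w$ now yields
\[
M\ge\int_\T\int_\T|\psi_2^w(\lambda)|^2\,d\sigma(w)\,d\sigma(\lambda)
\ge\int_\T|\psi_2|^2d\sigma+\frac{c^2}4\int_\T p\circ\psi\,d\sigma .
\]
Letting $\int_\T|\psi_2|^2d\sigma$ tend to $M$, we obtain
\begin{equation}\label{inf}
\inf_{\psi\in\cF}\int_\T p\circ\psi\,d\sigma=0 .
\end{equation}

Finally, we compare $u$ with $p$. On the compact set $X\cap\{\rho=0\}$ we have
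$|f_1(x_1)|=|f_2(x_2)|>1$ by \eqref{f}, and so $u>0$. For a small $\delta>0$,
the lower semicontinuous function
\[
v:X\to(-\infty,+\infty],\qquad
v(x):=u(x)-\delta\log\big|f_1'(x_1)/f_1'(0)\big|,
\]
is still positive on this set, and it equals $+\infty$ where $f_1'(x_1)=0$.
Thus $v>0$ wherever $p=0$. It follows that the increasing open sets
$\{v+Kp>1/K\}$, $K=1,2,\dots$, cover the compact set $X$, so one of them is all
of $X$. Fix such a $K$. For $\psi\in\cF$, the subharmonic function
$\log|(f_1'\circ\psi_1)/f_1'(0)|$ vanishes at $0$, so its mean over $\T$ is
nonnegative. Therefore
\[
\int_\T u\circ\psi\,d\sigma\ge\int_\T v\circ\psi\,d\sigma
\ge\frac1K-K\int_\T p\circ\psi\,d\sigma .
\]
By \eqref{inf}, the right-hand side is positive for some $\psi\in\cF$. This
proves \eqref{claim}.
\end{proof}

\section*{Acknowledgement}
Besides the ideas taken from \cite{Edi}, the proof borrows several known
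devices. Deforming a disc by small discs centered on its boundary and averaging
over rotations goes back to Poletsky and to Bu and Schachermayer (see
\cite{DF}, Section 3). Producing such families of discs from flows is familiar
from the theory of sprays. Raising an $L^2$ norm by small holomorphic
corrections comes from Aleksandrov's construction of inner functions in the ball
(see \cite{Rud}). The average defining $F_w$ is a variant of the one in
Frostman's theorem on shifts of inner functions.

\end{document}
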